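\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Cl{C\ell}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\im{im}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Qcoh{Qcoh}
\DeclareMathOperator\QGr{QGr}
\DeclareMathOperator\qgr{qgr}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Spec{Spec}
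\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tensor{T}

\newcommand\PP{\mathbb{P}}
\newcommand\bS{\mathbb{S}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}

\title{A direct comparison of noncommutative $\PP^1$-bundles and blowups of quaternionic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Belmans, Presotto and Van den Bergh proved that two families of noncommutative surfaces coincide: the noncommutative $\PP^1$-bundles attached to morphisms $\PP^1\to\PP^1$ of degree~4, and the blowups of quaternionic noncommutative planes in a point of the Azumaya locus.

  We give a short proof of their theorem. Once the source of the morphism is embedded as a conic, each fibre is the base locus of a pencil of conics, and the relations of the bundle are the tensors orthogonal to these pencils. The proof also covers characteristic~3, and it confirms their conjecture that every morphism of degree~4 comes from a net of conics.
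\end{abstract}

\tableofcontents

\section{Introduction}
The numerical classification of exceptional collections of length~4 in \cite{dTVdB} contains Euler forms which no smooth projective surface realises. The first of these, of type~$(\mathrm{B}_2)$, has two noncommutative realisations.

De Thanhoffer de V\"olcsey and Presotto \cite{dTP}, adapting \cite{VdB}, start from a morphism $f\colon\PP^1\to\PP^1$ of degree~4. They form a sheaf $\ZZ$-algebra $\bS_f\coloneqq\bS({}_f(\cO_{\PP^1})_{\id})$, and their surface is the noncommutative $\PP^1$-bundle $\qgr\bS_f$. Belmans and Presotto \cite{BP} start from an Artin--Schelter regular algebra which is \emph{quaternionic}, meaning that the automorphism of its cubic curve has order~2. It defines a maximal order $\cS$ on $\PP^2$, and their surface is $\coh p^*\cS$, where $p$ is the blowup of a point $x$ at which $\cS$ is Azumaya.

The main theorem of Belmans, Presotto and Van den Bergh \cite[\S5.4]{BPV} says that these constructions yield the same categories. The purpose of this paper is to give a simpler proof of it (theorem~\ref{theorem:main}). We use the following dictionary. Embed the source of $f=[f_1:f_2]$ as a conic $\{q_0=0\}$, and lift the binary quartics $f_1,f_2$ to quadratic forms $q_1,q_2$. Then $W=\langle q_0,q_1,q_2\rangle$ is a net of conics without basepoints, and $x=[q_0]$ is a smooth member. The pencils in $W$ containing $q_0$ form a bundle $\cW$ on the target of $f$, and we have projections
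\begin{equation}
  \begin{tikzcd}
    \PP(W) & \Bl_x\PP(W)=\PP(\cW) \arrow[l, swap, "p"] \arrow[r] & \PP^1.
  \end{tikzcd}
\end{equation}
We show that $\qgr\bS_f\cong\coh p^*\cS$, where $\cS$ is the even Clifford algebra of the net.

The idea of comparing the two sides through Clifford algebras belongs to \cite{BPV}, which contains the only earlier proof we know of. Our proof is shorter for three reasons.
\begin{enumerate}
  \item In op.~cit.\ the net is extracted from the relations of $\bS_f$. One then has to show that it has no basepoints, that $x$ avoids the discriminant, and that all pairs $(W,x)$ occur. This takes three separate arguments. The second uses a full exceptional collection and global dimension, and the third a computation with the graded Frobenius algebra of the net. We write down the net first, so that all three statements are evident. What remains is to recognise the relations of $\bS_f$, and after dualising them this takes one exact sequence on the conic (proposition~\ref{proposition:relations}).
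  \item The isomorphism with a Clifford algebra is obtained in op.~cit.\ from the Hilbert series of generalised preprojective algebras. We deduce it from the identity $[v,v^2]=0$ (lemma~\ref{lemma:presentation}).
  \item That quaternionic algebras are Zhang twists of Clifford algebras is proved in op.~cit.\ through the classification of regular $\ZZ$-algebras, with a normal form for each possible cubic. We read off the twist from the action of the symmetric group on one tensor, without distinguishing types of cubics (proposition~\ref{proposition:twist}).
\end{enumerate}

Some of the ingredients are familiar. The description of the even part of $\bS_f$ is a dual form of the one in \cite[\S3]{BPV}, and the multiplication map appearing in it underlies the Casnati--Ekedahl description of quadruple covers by pencils of conics \cite{CE}. Lemma~\ref{lemma:presentation} is a version in families of the classical fact that the quadratic dual of a complete intersection of quadrics is a Clifford algebra \cite{BEH,Kapranov}; for nets of conics see also \cite[\S9]{CI} and \cite{MS-CY}. Twists of superpotentials are studied in \cite[\S5]{MS-Koszul}, and the Calabi--Yau quaternionic algebras are listed case by case in \cite{HMM}. None of these results is used in our proofs. Apart from the definitions of the two surfaces and textbook material, we rely only on the four standard facts about regular algebras stated in section~\ref{subsection:blowup}.

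Section~\ref{section:clifford} contains what we need about Clifford algebras. The bundles are treated in section~\ref{section:bundles} and the orders in section~\ref{section:orders}. In section~\ref{section:comparison} we match the geometric data, which settles the conjecture in \cite[\S5.3]{BPV}, and deduce the theorem.

\paragraph{Conventions}
The field $k$ is algebraically closed of characteristic different from~2. Projective spaces and projective bundles parametrise lines. We fix a vector space $E$ of dimension~3. The space $\Sym_2E\subset E\otimes E$ of symmetric tensors is spanned by the tensors $v\otimes v$. It is dual to the space $\Sym^2E^\vee$ of quadratic forms, with $\langle v\otimes v,q\rangle=q(v)$.

\section{Clifford algebras of linear systems of conics}
\label{section:clifford}
A \emph{net} is a 3-dimensional subspace $W\subset\Sym^2E^\vee$. It is \emph{basepoint-free} if its members have no common zero in $\PP(E)$. In this section $W$ is a basepoint-free net, $X$ is a variety, and $\cW\subseteq W\otimes\cO_X$ is a nonzero subbundle with fibres $W_t$. We will need two cases: the net itself over $X=\Spec k$, and a family of pencils over $X=\PP^1$.

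\subsection{The graded Clifford algebra}
Dualising the inclusion of $\cW$ in $\Sym^2E^\vee\otimes\cO_X$ gives an exact sequence
\begin{equation}
  \label{equation:perp}
  0\to\cW^\perp\to\Sym_2E\otimes\cO_X\to\cW^\vee\to0.
\end{equation}
For $v\in E$ let $u(v)$ be the image of $v\otimes v$ in $\cW^\vee$, that is, evaluation at $v$.

\begin{definition}
  The \emph{graded Clifford algebra} of $\cW$ is the $\cO_X$-algebra
  \begin{equation}
    \Cl(\cW)\coloneqq\bigl(\tensor(E)\otimes_k\Sym\cW^\vee\bigr)\big/\bigl(v\otimes v-u(v)\mid v\in E\bigr),
  \end{equation}
  with $E$ in degree~1 and $\cW^\vee$ in degree~2.
\end{definition}

This is the ordinary Clifford algebra of a ternary quadratic form over $\Sym\cW^\vee$. So it is a free $\Sym\cW^\vee$-module on the eight ordered squarefree monomials in a basis $e_1,e_2,e_3$ of $E$, see \cite[chapter~IV, \S1]{Knus}.

\begin{lemma}
  \label{lemma:presentation}
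  We have $\Cl(\cW)\cong\tensor_{\cO_X}(E\otimes\cO_X)/(\cW^\perp)$.
\end{lemma}

\begin{proof}
  Call the right-hand side $\cH$. In $\Cl(\cW)$ every symmetric tensor equals its image in $\cW^\vee$, so the identity of $E$ extends to a surjection $\cH\to\Cl(\cW)$. By \eqref{equation:perp} we can also view $\cW^\vee$ as a subsheaf of $\cH_2$, and then $u(v)=v^2$ in $\cH$. This defines an inverse homomorphism, provided that $\cW^\vee$ is central in $\cH$.

  The commutator $E\otimes\cW^\vee\to\cH_3$ kills the sections $v\otimes u(v)$, since $[v,v^2]=0$. It is therefore enough to show that these sections span the fibre $E\otimes W_t^\vee$ at each closed point $t$. A linear form on this fibre is an element $\sum_il_i\otimes q_i$ of $E^\vee\otimes W_t\subseteq E^\vee\otimes W$, where $q_0,q_1,q_2$ is a basis of $W$. It kills every $v\otimes u(v)$ precisely when the cubic form $\sum_il_iq_i$ is zero. But three ternary quadrics without a common zero form a regular sequence, so they have no linear syzygies. Hence all $l_i$ vanish.
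\end{proof}

\subsection{The sheaf of even Clifford algebras}
The even part $\Cl(\cW)^{(2)}$ is a finite graded algebra over $\Sym\cW^\vee$. We write $\cC_0(\cW)$ for the associated sheaf of algebras on $\PP(\cW)$. On the chart where a local section $y$ of $\cW^\vee$ does not vanish it is $\Cl(\cW)[y^{-1}]_0$, the even Clifford algebra of the form $u/y$.

By definition $\Cl(\cW)=\Cl(W)\otimes_{\Sym W^\vee}\Sym\cW^\vee$. If $p\colon\PP(\cW)\to\PP(W)$ is the natural map, we thus have
\begin{equation}
  \label{equation:pullback}
  \cC_0(\cW)\cong p^*\cC_0(W).
\end{equation}

\begin{lemma}
  \label{lemma:azumaya}
  The Azumaya locus of $\cC_0(W)$ is the set of smooth conics in $\PP(W)$, and the center of $\cC_0(W)$ is $\cO_{\PP(W)}$.
\end{lemma}

\begin{proof}
  The fibre at $[q]$ has basis $1,e_1e_2,e_1e_3,e_2e_3$, where we take the $e_i$ orthogonal for $q$. If $q$ is nondegenerate this is a quaternion algebra. If $q(e_3)=0$, say, then $e_1e_3$ and $e_2e_3$ span a nilpotent ideal. This proves the first claim.

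  The net does contain a smooth conic. Indeed, take $q\in W$ of maximal rank, and suppose that its radical contains some $v\neq0$. Choose a complement $U$ to the radical, and $q'\in W$ with $q'(v)\neq0$. On $U\oplus kv$ the determinant of $q+tq'$ is $t\,q'(v)\det(q|_U)$ modulo $t^2$, so a general $q+tq'$ has larger rank than $q$, a contradiction.

  It follows that a central local section is a scalar on a dense open set. As $1$ is part of a local basis, it is a scalar everywhere.
\end{proof}

\section{Noncommutative \texorpdfstring{$\PP^1$}{P1}-bundles and pencils of conics}
\label{section:bundles}
We recall the algebra $\bS_f$ in section~\ref{subsection:bundle} and describe its even part in section~\ref{subsection:even}. In section~\ref{subsection:pencils} we identify this even part with a graded Clifford algebra, for the morphism $f$ defined by a net with a smooth member.

\subsection{The bundle construction}
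\label{subsection:bundle}
A sheaf $\ZZ$-algebra $\cA$ on a sequence of varieties $(X_m)_{m\in\ZZ}$ consists of $X_m$-$X_n$-bimodules $\cA_{m,n}$ with an associative and unital multiplication \cite{VdB,dTP}. All those occurring here have $\cA_{m,n}=0$ for $m>n$ and $\cA_{m,m}=\cO_{X_m}$, and are generated by coherent bimodules $\cA_{m,m+1}$. We regard a graded $\cO_X$-algebra $\cH$ as a sheaf $\ZZ$-algebra by setting $\cH_{m,n}=\cH_{n-m}$.

An object of $\Gr\cA$ is a sequence of quasicoherent sheaves $M_m$ on $X_m$ with an action $M_m\otimes\cA_{m,n}\to M_n$. It is \emph{torsion} if it is a filtered colimit of right bounded modules. Equivalently, each coherent subsheaf $N\subseteq M_m$ satisfies $N\cA_{m,n}=0$ for some $n\geq m$, and hence for all larger $n$. The quotient by the torsion modules is $\QGr\cA$, and $\qgr\cA$ is its full subcategory of noetherian objects.

Now let $f\colon Y\to X$ be a morphism of degree~4 between projective lines. Put $\omega=\omega_Y\otimes f^*\omega_X^{-1}$, a line bundle of degree~6. By duality $f_*\omega=(f_*\cO_Y)^\vee$, and the right adjoint of $f_*$ is $f^!=f^*(-)\otimes\omega$. The bimodule $\cE_0={}_f(\cO_Y)_{\id}$ represents $f^*$. Its iterated duals are
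\begin{equation}
  \begin{aligned}
    \cE_{2j}&={}_f(\omega^j)_{\id}, &&\text{representing } f^*(-)\otimes\omega^j,\\
    \cE_{2j+1}&={}_{\id}(\omega^{-j})_f, &&\text{representing } f_*(-\otimes\omega^{-j}).
  \end{aligned}
\end{equation}
Each of these functors is left adjoint to the next one, so there are units $i_l\colon\cO_{X_l}\to\cE_l\otimes\cE_{l+1}$, where $X_{2j}=X$ and $X_{2j+1}=Y$.

\begin{definition}[\cite{dTP}]
  The algebra $\bS_f=\bS({}_f(\cO_Y)_{\id})$ is the sheaf $\ZZ$-algebra generated by the $\cE_l$, placed in degree $(l,l+1)$, with the images of the $i_l$ as relations. The \emph{noncommutative $\PP^1$-bundle} of $f$ is $\qgr\bS_f$.
\end{definition}

Since $\Gr\bS_f$ is locally noetherian \cite[theorem~3.1]{dTP}, one gets the same category by taking noetherian modules modulo torsion.

\subsection{Passing to even degrees}
\label{subsection:even}
Write $\cA^{(2)}$ for the sheaf $\ZZ$-algebra with components $\cA_{2i,2j}$. The following lemma is the usual invariance under taking Veronese subalgebras.

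\begin{lemma}
  \label{lemma:veronese}
  Restriction to even indices gives an equivalence $\QGr\cA\cong\QGr\cA^{(2)}$.
\end{lemma}

\begin{proof}
  The restriction functor $\res$ is exact. It has a left adjoint $\ind=-\otimes_{\cA^{(2)}}\cA$, and the unit $\id\to\res\ind$ is an isomorphism. A module $M$ is torsion if and only if $\res M$ is, because for $m$ odd and $N\subseteq M_m$ coherent, $N\cA_{m,m+1}$ is a coherent subsheaf in even degree.

  So $\res$ preserves and reflects the class of morphisms with torsion kernel and cokernel, which are the morphisms inverted in $\QGr$. It follows that $\ind$ preserves this class too, and that the counit $\ind\res M\to M$ belongs to it. The two functors therefore descend to mutually inverse equivalences.
\end{proof}

Let $\cF\coloneqq f_*\cO_Y/\cO_X$, a vector bundle of rank~3. Its dual is a subsheaf of $f_*\omega$, so multiplication of sections gives a map
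\begin{equation}
  \mu\colon\cF^\vee\otimes\cF^\vee\to f_*(\omega^2).
\end{equation}

\begin{lemma}
  \label{lemma:even-part}
  We have $\bS_f^{(2)}\cong\tensor_{\cO_X}(\cF)/(\im\mu^\vee)$.
\end{lemma}

\begin{proof}
  Group the generators in pairs. Each $\cE_{2j}\otimes\cE_{2j+1}$ is the central bimodule $f_*\cO_Y$, and $i_{2j}$ is the inclusion of $\cO_X$. Imposing only the relations $i_{2j}$ thus gives $\tensor_{\cO_X}(\cF)$. The relation $i_{2j+1}$ involves two consecutive pairs, where it contributes the image of
  \begin{equation}
    \delta=\id\otimes\, i_{2j+1}\otimes\id\colon\ \cE_{2j}\otimes\cE_{2j+3}=f_*(\omega^{-1})\to f_*\cO_Y\otimes f_*\cO_Y.
  \end{equation}
  By duality $f_*(\omega^{-1})=f_*(\omega^2)^\vee$. It suffices to show that $\delta$ is the transpose of the multiplication $f_*\omega\otimes f_*\omega\to f_*(\omega^2)$, as its projection to $\cF\otimes\cF$ is then $\mu^\vee$.

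  This is local on $X$. So let $f$ be given by a ring extension $B\subset D$, with $D$ free over $B$ and $\omega=\Hom_B(D,B)=D\lambda$, and trivialise all powers of $\omega$ by $\lambda$. Let $(d_a)$ and $(d'_a)$ be dual bases of $D$ for the pairing $(b,c)\mapsto\lambda(bc)$. The unit of $f_*\dashv f^!$ is the bimodule map $D\to\Hom_B(D,D)=D\otimes_BD\lambda$ sending $1$ to $\id_D=\sum_ad_a\otimes d'_a\lambda$. Hence $\delta(d\lambda^{-1})=\sum_add_a\otimes d'_a$ for $d\in D$, independently of $j$. For $b,c\in D$ we obtain
  \begin{equation}
    \langle\delta(d\lambda^{-1}),b\lambda\otimes c\lambda\rangle
    =\sum_a\lambda(bdd_a)\lambda(cd'_a)
    =\lambda(bcd)
    =\langle d\lambda^{-1},bc\lambda^2\rangle,
  \end{equation}
  which is what we had to show.
\end{proof}

\subsection{The pencils through a smooth conic}
\label{subsection:pencils}
\begin{definition}
  A \emph{marked net} $(W,x)$ is a basepoint-free net $W$ together with a point $x=[q_0]\in\PP(W)$ such that the conic $Y=\{q_0=0\}\subset\PP(E)$ is smooth.
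\end{definition}

Fix a marked net, and let $\cL=\cO_{\PP(E)}(1)|_Y$. This is a line bundle of degree~2 on $Y\cong\PP^1$, and
\begin{equation}
  \label{equation:sections}
  \HH^0(Y,\cL)=E^\vee,\qquad\HH^0(Y,\cL^2)=\Sym^2E^\vee/kq_0.
\end{equation}
So $W/kq_0$ is a basepoint-free pencil of degree~4 on $Y$. It defines the \emph{morphism of the marked net}
\begin{equation}
  f\colon Y\to X\coloneqq\PP(W/kq_0),
\end{equation}
whose scheme-theoretic fibre over $t=[q]$ is $Y_t=\{q_0=q=0\}$.

Let $\cW\subset W\otimes\cO_X$ be the preimage of the tautological line bundle on $X$. Its fibre at $t=[q]$ is the pencil $W_t=\langle q_0,q\rangle$. Thus $\PP(\cW)$ parametrises a line through $x$ together with a point on that line, and $p\colon\PP(\cW)\to\PP(W)$ is the blowup of $x$.

\begin{proposition}
  \label{proposition:relations}
  There is an isomorphism $\cF(1)\cong E\otimes\cO_X$ under which $(\im\mu^\vee)(2)$ becomes $\cW^\perp$.
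\end{proposition}

\begin{proof}
  The map $\cO_X\to f_*\cO_Y$ is an isomorphism on cohomology. So $\cF$ has no cohomology, and therefore $\cF\cong\cO_X(-1)^{\oplus3}$. The line bundle $\omega\otimes f^*\cO_X(-1)$ has degree~2, and we identify it with $\cL$. Then $\cF^\vee(-1)$ is a subsheaf of $f_*\cL$ which is free of rank~3. Its global sections fill up the 3-dimensional space $\HH^0(Y,\cL)=E^\vee$. Hence $\cF^\vee(-1)=E^\vee\otimes\cO_X$, embedded in $f_*\cL$ by evaluation. With this identification $\mu(-2)$ is the composition
  \begin{equation}
    \label{equation:restriction}
    E^\vee\otimes E^\vee\otimes\cO_X\twoheadrightarrow\Sym^2E^\vee\otimes\cO_X\xrightarrow{\ r\ }f_*(\cL^2),
  \end{equation}
  where the fibre of $r$ at $t=[q]$ restricts quadratic forms to $Y_t$. Now consider
  \begin{equation}
    0\to\cO_Y\xrightarrow{\ q\ }\cL^2\to\cL^2|_{Y_t}\to0.
  \end{equation}
  Using \eqref{equation:sections} and $\HH^1(Y,\cO_Y)=0$ we find $\HH^0(\cL^2|_{Y_t})=\Sym^2E^\vee/W_t$. As this holds for every $t$, the map $r$ is a surjection of vector bundles with kernel $\cW$. The transpose of \eqref{equation:restriction} therefore has image $\cW^\perp\subset\Sym_2E\otimes\cO_X$.
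\end{proof}

\begin{corollary}
  \label{corollary:bundle}
  If $f$ is the morphism of a marked net $(W,x)$, and $p$ is the blowup of $x$, then $\qgr\bS_f\cong\coh p^*\cC_0(W)$.
\end{corollary}

\begin{proof}
  Lemma~\ref{lemma:even-part}, proposition~\ref{proposition:relations} and lemma~\ref{lemma:presentation} give isomorphisms
  \begin{equation}
    (\bS_f^{(2)})_{i,j}\cong\Cl(\cW)_{j-i}\otimes\cO_X(i-j)
  \end{equation}
  compatible with multiplication. We get a chain of equivalences
  \begin{equation}
    \begin{aligned}
      \QGr\bS_f
      &\cong\QGr\bS_f^{(2)} &&\text{by lemma~\ref{lemma:veronese}}\\
      &\cong\QGr\Cl(\cW) &&\text{by } M_i\mapsto M_i\otimes\cO_X(i)\\
      &\cong\QGr\Cl(\cW)^{(2)} &&\text{by lemma~\ref{lemma:veronese}}\\
      &\cong\Qcoh\cC_0(\cW) &&\text{by Serre's theorem for } \PP(\cW)\to X\\
      &\cong\Qcoh p^*\cC_0(W) &&\text{by \eqref{equation:pullback}}.
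    \end{aligned}
  \end{equation}
  In the fourth step we use that $\Cl(\cW)^{(2)}$ is finite over its central subalgebra $\Sym\cW^\vee$, so that a module is torsion over one if and only if it is torsion over the other. Passing to noetherian objects gives the result.
\end{proof}

\section{Quaternionic planes and nets of conics}
\label{section:orders}
After recalling the second construction in section~\ref{subsection:blowup}, we show in section~\ref{subsection:symmetrising} that the orders on $\PP^2$ from which it starts are exactly the sheaves $\cC_0(W)$.

\subsection{The blowup construction}
\label{subsection:blowup}
Let $A=\tensor(E)/(R)$ be a quadratic Artin--Schelter regular algebra of dimension~3. Then $R\subset E\otimes E$ has dimension~3, and the following facts are standard.
\begin{enumerate}[label=(R\arabic*)]
  \item\label{fact:domain} $A$ is a noetherian domain \cite[theorem~8.1]{ATV1}, \cite[theorem~3.9]{ATV2}.
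  \item\label{fact:potential} The space $(R\otimes E)\cap(E\otimes R)$ has dimension~1. If a generator is written as $w=\sum_ir_i\otimes v_i$, with $(r_i)$ a basis of $R$, then $(v_i)$ is a basis of $E$ \cite{AS}, \cite[theorem~1]{ATV1}.
  \item\label{fact:graph} The zero scheme $\Gamma\subset\PP(E^\vee)\times\PP(E^\vee)$ of $R$ is the graph of an automorphism $\sigma$ of a subscheme $C\subseteq\PP(E^\vee)$, which is either a cubic divisor or the whole plane. Moreover $R$ is the space of all bilinear forms vanishing on $\Gamma$ \cite{ATV1}.
\end{enumerate}
We also need a source of regular algebras.
\begin{enumerate}[label=(R\arabic*),resume]
  \item\label{fact:clifford} If $W$ is a basepoint-free net, then $\Cl(W)$ is Artin--Schelter regular of dimension~3 \cite{AL}, \cite[proposition~7]{LeBruyn}; see also \cite{CV}.
\end{enumerate}

\begin{definition}[\cite{BPV}]
  The algebra $A$ is \emph{quaternionic} if $C$ is a cubic and $\sigma$ has order~2.
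\end{definition}

A quaternionic algebra is finite over its center, as we will see again below. Its \emph{central Proj} \cite[\S3.1]{BP} is obtained as follows. For each nonzero homogeneous central element $z$ of positive degree, view $A[z^{-1}]_0$ as a sheaf of algebras on the spectrum of its center, and glue these pieces. The result is a maximal order $\cS$ on $\PP^2$. A \emph{quaternionic order on $\Bl_x\PP^2$} is the pullback $p^*\cS$ of such an order along the blowup $p$ of a point $x$ in its Azumaya locus.

\subsection{Making the relations symmetric}
\label{subsection:symmetrising}
Exchanging the two factors of $\PP(E^\vee)\times\PP(E^\vee)$ carries the graph of $\sigma$ to the graph of $\sigma^{-1}$. So by \ref{fact:graph},
\begin{equation}
  \label{equation:flip}
  \sigma^2=\id\quad\Longleftrightarrow\quad R\text{ is stable under the flip }a\otimes b\mapsto b\otimes a.
\end{equation}

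\begin{lemma}
  \label{lemma:clifford-quaternionic}
  If $W$ is a basepoint-free net, then $\Cl(W)$ is quaternionic.
\end{lemma}

\begin{proof}
  The algebra is regular by \ref{fact:clifford}, and quadratic with $R=W^\perp\subset\Sym_2E$ by lemma~\ref{lemma:presentation}. So $\sigma^2=\id$. Suppose that $C$ is the plane, or that $\sigma=\id$. In both cases $\Gamma$ lies in the graph of a projective transformation. By \ref{fact:graph} there is then a $g\in\GL(E)$ such that $R$ contains $a\otimes gb-b\otimes ga$ for all $a,b\in E$. For independent $a,b$ the symmetry of this tensor forces $\langle ga,gb\rangle=\langle a,b\rangle$. So $g$ preserves every plane in $E$, and is a scalar. But then these tensors are alternating and nonzero, hence not symmetric.
\end{proof}

The converse holds up to a twist. For a graded automorphism $\phi$ of $A$, the \emph{Zhang twist} $A^\phi$ is the vector space $A$ with the product $a*b=a\,\phi^{\deg a}(b)$ \cite{Zhang}. It is the quadratic algebra with relations $(\id\otimes\phi^{-1})R$.

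\begin{proposition}
  \label{proposition:twist}
  If $A$ is quaternionic, then $A^\phi\cong\Cl(W)$ for a basepoint-free net $W$ and a graded automorphism $\phi$ with $\phi^2=\id$.
\end{proposition}

\begin{proof}
  By \eqref{equation:flip} we can choose a basis $(r_i)$ of $R$ consisting of eigenvectors of the flip, with eigenvalues $\epsilon_i=\pm1$. Write $w=\sum_ir_i\otimes v_i$ as in \ref{fact:potential}, and define $\phi\in\GL(E)$ by $\phi(v_i)=\epsilon_iv_i$. Let $s_{ij}$ exchange the factors $i$ and $j$ of $E^{\otimes3}$, and let $\phi_i$ denote $\phi$ acting on the factor $i$. Then
  \begin{equation}
    s_{12}w=\phi_3w,\qquad s_{13}w=\eta w\quad\text{with }\eta=\pm1.
  \end{equation}
  The first equality is the definition of $\phi$. The second holds because $s_{13}$ exchanges $R\otimes E$ and $E\otimes R$, and so preserves the line $kw$. From these we get
  \begin{equation}
    s_{23}w=s_{13}s_{12}s_{13}w=\phi_1w,\qquad
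    \eta w=s_{12}s_{23}s_{12}w=\phi_1\phi_2\phi_3w.
  \end{equation}
  Comparing coefficients of the $v_i$ in the last equality shows that $(\phi\otimes\phi)R=R$, so $\phi$ extends to an automorphism of $A$. The same equality gives
  \begin{equation}
    s_{12}(\phi_2w)=\phi_1\phi_3w=\eta\,\phi_2w.
  \end{equation}
  Hence the flip acts by the scalar $\eta$ on the space $R'=(\id\otimes\phi)R$ of relations of $A^\phi$.

  If $\eta=-1$, then $R'$ consists of all alternating tensors. Then $\Gamma$ is the graph of a projective transformation of the whole plane, whereas $C$ is a cubic. So $R'\subset\Sym_2E$, which means that $R'=W^\perp$ for a net $W$. A basepoint $[v]$ of $W$ would give $v\otimes v\in R'$, and so $v\,\phi(v)=0$ in $A$, contradicting \ref{fact:domain}. Therefore lemma~\ref{lemma:presentation} applies, and $A^\phi\cong\Cl(W)$.
\end{proof}

Such a twist does not affect the order.

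\begin{lemma}
  \label{lemma:central-proj}
  Suppose that $A^\phi=\Cl(W)$, with $W$ basepoint-free and $\phi^2=\id$. Then $A$ is finite over its center, and its central Proj is $(\PP(W),\cC_0(W))$.
\end{lemma}

\begin{proof}
  Because $\phi^2=\id$, the algebras $A$ and $A^\phi$ have the same even part. The map $\phi$ is also an automorphism of $A^\phi$, so it preserves the span $W^\vee$ of the squares $v*v$ for $v\in E$. Let $y_0,y_1,y_2$ be a basis of $W^\vee$ consisting of eigenvectors. The elements $z_i=y_i^2$ are even, fixed by $\phi$ and central in $A^\phi$, hence central in $A$. Since $A$ is finite over $k[z_0,z_1,z_2]$, their three charts cover the central Proj.

  Only even elements contribute to $A[z_i^{-1}]_0$. So this ring equals $\Cl(W)[y_i^{-1}]_0$, the ring of sections of $\cC_0(W)$ over $\{y_i\neq0\}$. By lemma~\ref{lemma:azumaya} its center is the coordinate ring of this open set. These identifications all come from the equality of the even parts, so they agree on overlaps.
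\end{proof}

\section{Matching the two constructions}
\label{section:comparison}
Both surfaces have now been related to marked nets. It remains to see that every morphism of degree~4 comes from one.

\subsection{The correspondence of geometric data}
\begin{proposition}
  \label{proposition:geometric}
  Sending a marked net to its morphism gives a bijection between marked nets up to $\GL(E)$, and morphisms $\PP^1\to\PP^1$ of degree~4 up to automorphisms of the source and the target.
\end{proposition}

\begin{proof}
  Given $f\colon Y\to X$ of degree~4, embed $Y\cong\PP^1$ as a smooth conic $\{q_0=0\}$ in $\PP(E)$. This embedding is unique up to $\GL(E)$. The line bundles $f^*\cO_X(1)$ and $\cL^2$ both have degree~4. So giving $f$ up to automorphisms of $X$ amounts to giving a basepoint-free pencil $U$ in $\HH^0(Y,\cL^2)$. By \eqref{equation:sections}, the pencils $U$ correspond to the nets $W$ containing $q_0$, through $U=W/kq_0$. A basepoint of $W$ must lie on $Y$, so $W$ is basepoint-free if and only if $U$ is.
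\end{proof}

In the language of \cite[\S5.3]{BPV}, a marked net gives an algebraic quadruple with $V=W^\vee$ and $\xi=q_0$. The morphism associated to it there is the restriction of $[q_0:q_1:q_2]\colon\PP(E)\to\PP(V)$ to $Y$, where $q_0,q_1,q_2$ is a basis of $W$, and this is our $f$. So proposition~\ref{proposition:geometric} proves the conjecture stated in loc.~cit.

\begin{example}
  Take $f=[s^4:t^4]$, and embed the source by $[a:b:c]=[s^2:st:t^2]$. Then $W=\langle b^2-ac,a^2,c^2\rangle$, and $\Cl(W)$ has the relations
  \begin{equation}
    e_1e_2+e_2e_1=0,\qquad e_2e_3+e_3e_2=0,\qquad e_1e_3+e_3e_1+e_2^2=0.
  \end{equation}
  The discriminant $y_0(4y_1y_2-y_0^2)$ is the union of a line and a conic. The tangents to the conic at the two intersection points meet in $x=[1:0:0]$. This agrees with the entry of type~A in the table of \cite[\S5.3]{BPV}.
\end{example}

\subsection{The equivalence of categories}
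\begin{theorem}[Belmans--Presotto--Van den Bergh]
  \label{theorem:main}
  Let $k$ be algebraically closed of characteristic different from~2.
  \begin{enumerate}
    \item For each morphism $f\colon\PP^1\to\PP^1$ of degree~4 there is a quaternionic order $p^*\cS$ on $\Bl_x\PP^2$, with $x$ in the Azumaya locus of $\cS$, such that
      \begin{equation}
        \label{equation:main}
        \qgr\bS({}_f(\cO_{\PP^1})_{\id})\cong\coh p^*\cS.
      \end{equation}
    \item For each such order $p^*\cS$ there is a morphism $f$ of degree~4 for which \eqref{equation:main} holds.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By proposition~\ref{proposition:geometric}, a given $f$ is the morphism of a marked net $(W,x)$. The algebra $\Cl(W)$ is quaternionic by lemma~\ref{lemma:clifford-quaternionic}. Its order is $\cS=\cC_0(W)$, by lemma~\ref{lemma:central-proj} with $\phi=\id$. The conic $x$ is smooth, so $\cS$ is Azumaya at $x$ by lemma~\ref{lemma:azumaya}. Corollary~\ref{corollary:bundle} now gives \eqref{equation:main}.

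  In the other direction, let $\cS$ be the order of a quaternionic algebra, and let $x$ be a point of its Azumaya locus. Proposition~\ref{proposition:twist} and lemma~\ref{lemma:central-proj} identify $(\PP^2,\cS)$ with $(\PP(W),\cC_0(W))$ for a basepoint-free net $W$. By lemma~\ref{lemma:azumaya} the pair $(W,x)$ is a marked net, and by corollary~\ref{corollary:bundle} its morphism $f$ satisfies \eqref{equation:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Artin and W.~Schelter.
Graded algebras of global dimension~3.
\emph{Adv. Math.} 66 (1987), 171--216.

\bibitem{ATV1}
M.~Artin, J.~Tate and M.~Van den Bergh.
Some algebras associated to automorphisms of elliptic curves.
In \emph{The Grothendieck Festschrift, Vol.~I}, Progr. Math. 86, Birkh\"auser, 1990, 33--85.

\bibitem{ATV2}
M.~Artin, J.~Tate and M.~Van den Bergh.
Modules over regular algebras of dimension~3.
\emph{Invent. Math.} 106 (1991), 335--388.

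\bibitem{AL}
M.~Aubry and J.-M.~Lemaire.
Zero divisors in enveloping algebras of graded Lie algebras.
\emph{J. Pure Appl. Algebra} 38 (1985), 159--166.

\bibitem{BP}
P.~Belmans and D.~Presotto.
Construction of non-commutative surfaces with exceptional collections of length~4.
\emph{J. Lond. Math. Soc. (2)} 98 (2018), 85--103. arXiv:1705.06943.

\bibitem{BPV}
P.~Belmans, D.~Presotto and M.~Van den Bergh.
Comparison of two constructions of noncommutative surfaces with exceptional collections of length~4.
arXiv:1811.08810.

\bibitem{BEH}
R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog.
Cohen--Macaulay modules on quadrics.
In \emph{Singularities, representation of algebras, and vector bundles}, Lecture Notes in Math. 1273, Springer, 1987, 58--116.

\bibitem{CE}
G.~Casnati and T.~Ekedahl.
Covers of algebraic varieties~I. A general structure theorem, covers of degree 3,~4 and Enriques surfaces.
\emph{J. Algebraic Geom.} 5 (1996), 439--460.

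\bibitem{CV}
T.~Cassidy and M.~Vancliff.
Generalizations of graded Clifford algebras and of complete intersections.
\emph{J. Lond. Math. Soc. (2)} 81 (2010), 91--112. Corrigendum, ibid. 90 (2014), 631--636.

\bibitem{CI}
D.~Chan and C.~Ingalls.
Conic bundles and Clifford algebras.
arXiv:1101.1705.

\bibitem{dTP}
L.~de Thanhoffer de V\"olcsey and D.~Presotto.
Homological properties of a certain noncommutative Del Pezzo surface.
arXiv:1503.03992.

\bibitem{dTVdB}
L.~de Thanhoffer de V\"olcsey and M.~Van den Bergh.
On an analogue of the Markov equation for exceptional collections of length~4.
arXiv:1607.04246.

\bibitem{HMM}
H.~Hu, M.~Matsuno and I.~Mori.
Noncommutative conics in Calabi--Yau quantum projective planes.
arXiv:2104.00221.

\bibitem{Kapranov}
M.~Kapranov.
On the derived category and $K$-functor of coherent sheaves on intersections of quadrics.
\emph{Math. USSR-Izv.} 32 (1989), 191--204.

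\bibitem{Knus}
M.-A.~Knus.
\emph{Quadratic and Hermitian forms over rings}.
Grundlehren Math. Wiss. 294, Springer, 1991.

\bibitem{LeBruyn}
L.~Le Bruyn.
Central singularities of quantum spaces.
\emph{J. Algebra} 177 (1995), 142--153.

\bibitem{MS-Koszul}
I.~Mori and S.~P.~Smith.
$m$-Koszul Artin--Schelter regular algebras.
arXiv:1502.06015.

\bibitem{MS-CY}
I.~Mori and S.~P.~Smith.
The classification of 3-Calabi--Yau algebras with 3 generators and 3 quadratic relations.
arXiv:1502.07403.

\bibitem{VdB}
M.~Van den Bergh.
Non-commutative $\PP^1$-bundles over commutative schemes.
\emph{Trans. Amer. Math. Soc.} 364 (2012), 6279--6313.

\bibitem{Zhang}
J.~J.~Zhang.
Twisted graded algebras and equivalences of graded categories.
\emph{Proc. London Math. Soc. (3)} 72 (1996), 281--311.

\end{thebibliography}

\end{document}
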